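\documentclass[12pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}{Theorem}
\numberwithin{equation}{section}

\newcommand{\into}{\hookrightarrow}
\newcommand{\act}{\curvearrowright}
\newcommand{\ee}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
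\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Tensorial absorption for inclusions]{Short proofs of tensorial absorption for inclusions of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cD$ be strongly self-absorbing. Sarkowicz proved that countably many intermediate C*-algebras of a separable, unital, $\cD$-stable inclusion absorb $\cD$ through a common isomorphism. We prove this directly from the definition of $\cD$, with an explicit isomorphism that works for all intermediate C*-algebras and needs no separability. We also give short proofs of his ultrapower characterization of $\cD$-stable inclusions and of his density theorem for $\cD$-stable embeddings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Central sequences have been the standard test for tensorial absorption since McDuff's work on $\mathrm{II}_1$ factors \cite{McDuff}. Bisch extended the test to subfactors \cite{Bisch}, and Izumi noted C*-algebraic analogues for certain UHF and Cuntz algebras \cite{Izumi04}. Sarkowicz \cite{Sarkowicz} developed the theory for an arbitrary strongly self-absorbing C*-algebra $\cD$. In his terminology, an inclusion $B \subseteq A$ is \emph{$\cD$-stable} when some isomorphism $A \simeq A \otimes \cD$ carries $B$ onto $B \otimes \cD$. Such inclusions have since been used in the study of group C*-algebras \cite{Omland1,Omland2}.

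We give new proofs of the three main theorems of \cite{Sarkowicz}. The first was obtained there for separable $A$ and a prescribed countable family of intermediate algebras. Both restrictions disappear.

\begin{result}[Theorem \ref{thm:all}]\label{res:all}
If $B \subseteq A$ is a unital, $\cD$-stable inclusion, then there is an isomorphism $\Phi: A \simeq A \otimes \cD$ such that $\Phi(C) = C \otimes \cD$ for every C*-algebra $C$ with $B \subseteq C \subseteq A$.
\end{result}

The second is the central sequence test. Together with Theorem \ref{res:all}, it also gives the version of that theorem whose hypothesis is an embedding $\cD \into B_\omega \cap A'$.

\begin{result}[Theorem \ref{thm:central}]\label{res:central}
A unital inclusion $B \subseteq A$ of separable C*-algebras is $\cD$-stable if and only if $\cD$ embeds unitally in $B_\omega \cap A'$.
\end{result}

The third shows that $\cD$-stable embeddings are plentiful.

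\begin{result}[Theorem \ref{thm:dense}]\label{res:dense}
Any embedding $B \into A$ of unital, $\cD$-stable C*-algebras is approximately unitarily equivalent to a $\cD$-stable embedding, and is a point-norm limit of $\cD$-stable embeddings.
\end{result}

The proofs in \cite[Section 4]{Sarkowicz} rest on a relative form of Elliott's intertwining argument \cite[Proposition 2.3.5 and Theorem 7.2.2]{Rordam}. An induction keeps six families of estimates in force, so as to follow each of the countably many subalgebras. The proofs also use Kirchberg's $\ee$-test, the absorption theorem for a single algebra, the isomorphism $\cD \simeq \cD^{\otimes\infty}$, and the approximate unitary equivalence of the unital endomorphisms of $\cD$. The related absorption theorems for actions of groups \cite{Szabo} and tensor categories \cite{EGJ} also go through an intertwining.

None of these tools is needed here, because the subalgebras do not have to be followed. An isomorphism that is a limit of conjugates of $a \mapsto a \otimes 1$ by unitaries of $B \otimes \cD$ respects all of them automatically (Lemma \ref{lem:distance}). For a $\cD$-stable inclusion, such an isomorphism is given by a formula, so Theorems \ref{res:all} and \ref{res:dense} use only the definition of $\cD$. For Theorem \ref{res:central} we use in addition that $\cD$ is nuclear, and Baire's theorem reduces the problem to approximating a single element.

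Several ingredients have precedents. Slice maps are the usual tool in the splitting theorems of Zacharias \cite{Zacharias} and Zsid\'o \cite{Zsido}; see Remark \ref{rem:splitting}. Producing an isomorphism by a category argument is an old idea, used in ergodic theory by Burton and Rothstein \cite{BR}. It appears for spaces of embeddings of operator algebras in Shlyakhtenko's recent paper \cite{Shlyakhtenko}, which credits it to earlier work. The unitaries in Proposition \ref{prop:generic} are a variant of those in \cite[Theorem 7.2.2]{Rordam}, and the central sequence in Theorem \ref{thm:central} is built as in \cite[Proposition 1.10]{TW}. The map $\sigma$ in Theorem \ref{thm:dense} and the averaging in Corollary \ref{cor:crossed} are those of \cite{Sarkowicz}. No result of \cite{Sarkowicz} is used in our proofs.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:inner} introduces the class of embeddings we work with, and Section \ref{sec:stable} proves the three theorems. Section \ref{sec:examples} contains two applications.

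\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Tensor products are minimal, $U(A)$ is the unitary group of a unital C*-algebra $A$, and $\Ad_u(x) = uxu^*$. An inclusion $B \subseteq A$ is unital if $A$ is unital and $1_A \in B$.

\subsection{Ultrapowers}
Let $\omega$ be a free ultrafilter on $\bN$. The ultrapower $A_\omega$ is the C*-algebra of bounded sequences in $A$, modulo those with $\lim_{n \to \omega}\|a_n\| = 0$. It contains $A$ as the constant sequences, and it contains $B_\omega$ for each C*-subalgebra $B \subseteq A$. The elements of $B_\omega$ commuting with $A$ form the algebra $B_\omega \cap A'$.

If $A$ is unital, every unitary $(z_n) \in A_\omega$ is represented by a sequence of unitaries: replace $z_n$ by $z_n|z_n|^{-1}$ when it is invertible, and by $1$ otherwise.

\subsection{Strongly self-absorbing C*-algebras}
Throughout, $\cD$ is strongly self-absorbing \cite[Definition 1.3]{TW}. This means that $\cD \not\simeq \bC$ is unital and separable, and that there are an isomorphism $\theta: \cD \simeq \cD \otimes \cD$ and unitaries $w_k \in \cD \otimes \cD$ with $w_k(d \otimes 1)w_k^* \to \theta(d)$ for all $d \in \cD$. We fix $\theta$ and $(w_k)$. For every unital C*-algebra $A$,
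\begin{equation}\label{eq:ssa}
(1_A \otimes w_k)(y \otimes 1_\cD)(1_A \otimes w_k)^* \to (\id_A \otimes \theta)(y), \qquad y \in A \otimes \cD.
\end{equation}
This is clear for elementary tensors, and follows in general by linearity and density.

We quote one fact: $\cD$ is nuclear \cite[Proposition 1.5 and Theorem 1.6]{TW}. It is used once, in Proposition \ref{prop:generic}.

\section{Relatively approximately inner embeddings}\label{sec:inner}

In this section $B \subseteq A$ is a unital inclusion, and $j: A \to A \otimes \cD$ is the map $j(a) = a \otimes 1$.

\begin{defn}
Let $\cI(B,A)$ be the point-norm closure of
\begin{equation}
\{\Ad_u \circ j \mid u \in U(B \otimes \cD)\}
\end{equation}
in the set of maps $A \to A \otimes \cD$. Its elements are isometric unital *-homomorphisms.
\end{defn}

\begin{lemma}\label{lem:distance}
Let $\Phi \in \cI(B,A)$ and let $C$ be a C*-algebra with $B \subseteq C \subseteq A$. Then
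\begin{equation}\label{eq:distance}
\dist(\Phi(a), C \otimes \cD) = \dist(a,C), \qquad a \in A.
\end{equation}
In particular, if $\Phi$ is onto, then $\Phi(C) = C \otimes \cD$.
\end{lemma}

\begin{proof}
First let $\Phi = j$. The inequality $\leq$ holds because $j(C) \subseteq C \otimes \cD$. For $\geq$, take a state $\rho$ on $\cD$; the contraction $\id_A \otimes \rho$ sends $j(a)$ to $a$ and $C \otimes \cD$ into $C$. Next, for $u \in U(B \otimes \cD)$, the isometry $\Ad_u$ maps $C \otimes \cD$ onto itself. Hence \eqref{eq:distance} holds for $\Ad_u \circ j$, and it passes to point-norm limits.

Finally, \eqref{eq:distance} gives $\Phi^{-1}(C \otimes \cD) = C$, which implies the last claim.
\end{proof}

So it suffices to find a surjection in $\cI(B,A)$. For a $\cD$-stable inclusion we will write one down in Theorem \ref{thm:all}. If we are only given central sequences, we use the following.

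\begin{prop}\label{prop:generic}
If $A$ is separable and there is a unital *-homomorphism $\xi: \cD \to B_\omega \cap A'$, then $\cI(B,A)$ contains an isomorphism $A \simeq A \otimes \cD$.
\end{prop}

\begin{proof}
The point-norm topology on $\cI(B,A)$ is given by the complete metric $\sum_i 2^{-i}\|\Phi(e_i) - \Phi'(e_i)\|$, where $(e_i)$ is dense in the unit ball of $A$. For $x \in A \otimes \cD$ and $\ee > 0$, the set
\begin{equation}
\cV(x,\ee) := \{\Phi \in \cI(B,A) \mid \|\Phi(a) - x\| < \ee \text{ for some } a \in A\}
\end{equation}
is open. It is enough to show that each $\cV(x,\ee)$ is dense. Indeed, Baire's theorem then gives a map $\Phi$ lying in $\cV(x,1/m)$ for all $m \in \bN$ and all $x$ in a countable dense set. This $\Phi$ is an isometry with dense range, so it is onto.

For $u \in U(B \otimes \cD)$, composition with $\Ad_u$ is a homeomorphism of $\cI(B,A)$ taking $\cV(u^*xu,\ee)$ onto $\cV(x,\ee)$, and the maps $\Ad_u \circ j$ are dense. We therefore only need to show that $j$ lies in the closure of every $\cV(x,\ee)$.

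Since $\cD$ is nuclear and $\xi(\cD)$ commutes with $A$, there is a unital *-homomorphism
\begin{equation}
\pi: A \otimes \cD \otimes \cD \to (A \otimes \cD)_\omega, \qquad \pi(a \otimes d \otimes d') = (a\,\xi(d)_n \otimes d')_n,
\end{equation}
where $(\xi(d)_n)_n$ is any sequence in $B$ representing $\xi(d)$. On elementary tensors one sees that
\begin{equation}\label{eq:pi}
\pi(A \otimes \cD \otimes 1) \subseteq j(A)_\omega, \qquad \pi(1 \otimes \cD \otimes \cD) \subseteq (B \otimes \cD)_\omega \cap j(A)'.
\end{equation}
The range of $\pi$ contains $A \otimes \cD$, as $\pi(a \otimes 1 \otimes d') = a \otimes d'$. Since $\id_A \otimes \theta$ is onto, we can write $x = \pi((\id_A \otimes \theta)(y))$ with $y \in A \otimes \cD$. By \eqref{eq:ssa}, for large $k$ the unitary $v := \pi(1 \otimes w_k)$ satisfies
\begin{equation}\label{eq:approx}
\|v\,\pi(y \otimes 1)\,v^* - x\| < \ee.
\end{equation}
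Using \eqref{eq:pi}, write $v = (v_n)$ with $v_n \in U(B \otimes \cD)$, and $\pi(y \otimes 1) = (j(a_n))$ with $a_n \in A$. By \eqref{eq:approx}, the set of $n$ with $\Ad_{v_n} \circ j \in \cV(x,\ee)$ belongs to $\omega$. Since $v$ commutes with $j(A)$, we also have $\Ad_{v_n} \circ j \to j$ pointwise along $\omega$. Thus $j$ lies in the closure of $\cV(x,\ee)$.
\end{proof}

\section{\texorpdfstring{$\cD$}{D}-stable embeddings}\label{sec:stable}

\begin{defn}[\cite{Sarkowicz}]
An inclusion $B \subseteq A$ is $\cD$-stable if $\Psi(B) = B \otimes \cD$ for some isomorphism $\Psi: A \simeq A \otimes \cD$. A *-homomorphism $\iota: B \to A$ is $\cD$-stable if $\iota(B) \subseteq A$ is, and a C*-algebra $A$ is $\cD$-stable if $A \subseteq A$ is.
\end{defn}

This property is invariant under isomorphism. If $\Psi$ is as above and $\gamma: A \simeq A_1$, then $(\gamma \otimes \id_\cD) \circ \Psi \circ \gamma^{-1}$ shows that $\gamma(B) \subseteq A_1$ is $\cD$-stable.

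\subsection{Intermediate subalgebras}

\begin{theorem}\label{thm:all}
Let $B \subseteq A$ be a unital inclusion, and let $\Psi: A \simeq A \otimes \cD$ satisfy $\Psi(B) = B \otimes \cD$. Then the isomorphism
\begin{equation}
\Phi := (\Psi \otimes \id_\cD)^{-1} \circ (\id_A \otimes \theta) \circ \Psi : A \simeq A \otimes \cD
\end{equation}
has the following properties.
\begin{enumerate}
\item There are unitaries $u_k \in B \otimes \cD$ with $u_k(a \otimes 1)u_k^* \to \Phi(a)$ for all $a \in A$.
\item $\Phi(C) = C \otimes \cD$ for every C*-algebra $C$ with $B \subseteq C \subseteq A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $u_k := (\Psi \otimes \id_\cD)^{-1}(1_A \otimes w_k)$. This lies in $B \otimes \cD$, because $1_A \otimes w_k \in B \otimes \cD \otimes \cD$. Taking $y = \Psi(a)$ in \eqref{eq:ssa} and applying $(\Psi \otimes \id_\cD)^{-1}$ gives (1). Hence $\Phi \in \cI(B,A)$, and Lemma \ref{lem:distance} gives (2).
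\end{proof}

\begin{remark}\label{rem:splitting}
Part (2) could also be deduced from the splitting theorem \cite{Zacharias,Zsido}, by which every C*-algebra between $1 \otimes \cD$ and $A \otimes \cD$ has the form $C_0 \otimes \cD$. Lemma \ref{lem:distance} makes that theorem unnecessary. Its proof only uses that $C$ is a closed subspace with $BCB \subseteq C$. So (2) holds for all such subspaces, with $C \otimes \cD$ the closed span of the elementary tensors.
\end{remark}

\subsection{Central sequences}

\begin{theorem}\label{thm:central}
For a unital inclusion $B \subseteq A$ of separable C*-algebras, the following are equivalent.
\begin{enumerate}
\item $B \subseteq A$ is $\cD$-stable.
\item There is a unital embedding $\cD \into B_\omega \cap A'$.
\item There is an isomorphism $\Phi: A \simeq A \otimes \cD$, approximately unitarily equivalent to $a \mapsto a \otimes 1$, with $\Phi(C) = C \otimes \cD$ for every C*-algebra $B \subseteq C \subseteq A$.
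\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:generic} and Lemma \ref{lem:distance} give (2) $\Rightarrow$ (3), and (3) $\Rightarrow$ (1) is the case $C = B$.

Assume (1), and take $\Phi$ and $(u_n)$ from Theorem \ref{thm:all}. The isomorphisms $\gamma_n := \Phi^{-1} \circ \Ad_{u_n}: A \otimes \cD \simeq A$ map $B \otimes \cD$ onto $B$, and $\gamma_n(a \otimes 1) \to a$ for all $a \in A$. Hence $d \mapsto (\gamma_n(1 \otimes d))_n$ is an isometric unital *-homomorphism $\cD \to B_\omega$. Its range commutes with $(\gamma_n(a \otimes 1))_n = a$ for all $a \in A$, which proves (2).
\end{proof}

\subsection{Existence of \texorpdfstring{$\cD$}{D}-stable embeddings}

In the next result the algebras need not be separable, and the map need not be unital.

\begin{theorem}\label{thm:dense}
Let $A,B$ be unital, $\cD$-stable C*-algebras and let $\iota: B \to A$ be a *-homomorphism. There are a $\cD$-stable *-homomorphism $\sigma: B \to A$ and unitaries $t_n \in A$ such that $\Ad_{t_n} \circ \sigma \to \iota$ in the point-norm topology. Each $\Ad_{t_n} \circ \sigma$ is $\cD$-stable, and $\sigma$ is injective (or unital) whenever $\iota$ is.
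\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:all} to $A \subseteq A$ and to $B \subseteq B$. This gives isomorphisms $\Phi_A: A \simeq A \otimes \cD$ and $\Phi_B: B \simeq B \otimes \cD$, with unitaries $u_n \in A \otimes \cD$ and $v_n \in B \otimes \cD$ as in part (1) of that theorem. Put
\begin{equation}
\kappa := \iota \otimes \id_\cD, \qquad \sigma := \Phi_A^{-1} \circ \kappa \circ \Phi_B.
\end{equation}
Then $\sigma$ is injective (or unital) if $\iota$ is. The map $\Phi_A$ carries $\sigma(B) \subseteq A$ to $\iota(B) \otimes \cD \subseteq A \otimes \cD$, which is $\cD$-stable via $\id_A \otimes \theta$. By invariance under isomorphism, $\sigma$ and all its unitary conjugates are $\cD$-stable.

The elements $z_n := \kappa(v_n) + 1 - \kappa(1)$ are unitaries in $A \otimes \cD$, and for $b \in B$,
\begin{equation}
z_n(\iota(b) \otimes 1)z_n^* \to \Phi_A(\sigma(b)), \qquad u_n(\iota(b) \otimes 1)u_n^* \to \Phi_A(\iota(b)).
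\end{equation}
So $t_n := \Phi_A^{-1}(u_nz_n^*)$ satisfies $t_n\sigma(b)t_n^* \to \iota(b)$.
\end{proof}

\section{Crossed products and examples}\label{sec:examples}

For finite group actions, \cite[Section 5]{Sarkowicz} uses Izumi's Galois correspondence \cite{Izumi02} to count intermediate algebras. Since no counting is needed now, neither simplicity nor outerness is required, and $C$ below need not be comparable with $A$.

\begin{cor}\label{cor:crossed}
Let $G \act^\alpha A$ be an action of a finite group on a unital, separable C*-algebra, and suppose that $A \subseteq A \rtimes_\alpha G$ is $\cD$-stable. Then a single isomorphism $A \rtimes_\alpha G \simeq (A \rtimes_\alpha G) \otimes \cD$ maps $C$ onto $C \otimes \cD$ for all C*-algebras $A^\alpha \subseteq C \subseteq A \rtimes_\alpha G$.
\end{cor}

\begin{proof}
An element $(x_n) \in A_\omega \cap (A \rtimes_\alpha G)'$ commutes with the unitaries implementing $\alpha$. It therefore equals $(|G|^{-1}\sum_g \alpha_g(x_n))_n$, which lies in $(A^\alpha)_\omega$. Now apply Theorem \ref{thm:central}, first to $A \subseteq A \rtimes_\alpha G$ and then to $A^\alpha \subseteq A \rtimes_\alpha G$.
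\end{proof}

Let $\cZ$ be the Jiang--Su algebra. The hypothesis of the corollary is verified in \cite[Section 5.1]{Sarkowicz} for $\cD = \cZ$ when $A$ is also simple, nuclear and $\cZ$-stable and $\alpha$ has the weak tracial Rokhlin property. That verification is a separate dynamical result, which we do not reprove.

\begin{example}
Let $B_\infty$ be the braid group on infinitely many strands and $P_\infty$ its pure subgroup. Omland \cite{Omland2} shows that $C_r^*(P_\infty) \subseteq C_r^*(B_\infty)$ is $\cZ$-stable, and notes that there are uncountably many groups $P_\infty \leq \Gamma \leq B_\infty$. By Theorem \ref{thm:all}, one isomorphism $C_r^*(B_\infty) \simeq C_r^*(B_\infty) \otimes \cZ$ maps $C_r^*(\Gamma)$ onto $C_r^*(\Gamma) \otimes \cZ$ for all of them.
\end{example}

\end{document}
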